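\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\newcommand{\oN}{\overline{N}}
\newcommand{\uN}{\underline{N}}

\begin{document}

\title{Dynamic screening: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
Lagziel and Lehrer showed that when few elements can be accepted, one noisy test selects better than two, in the sense of first-order stochastic dominance. We derive this theorem from a single comparison of slopes. The proof requires less of the noise than the original one and gives an explicit range of capacities. The same comparison handles unequal tests and the reversal at high capacities. We also give a short proof that many stages approach the first-best outcome.
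\end{quote}

\noindent\emph{Journal of Economic Literature} classification numbers: C70, D49, D81.

\section{Introduction}

Suppose that a foundation can support one proposal in a hundred. It sends every proposal to a reviewer and funds those with the highest scores. To reduce mistakes, it then decides to consult two independent reviewers and to fund only the proposals that both place above a common bar. The budget is unchanged, so the bar is lowered until one proposal in a hundred passes. Why might the funded proposals now be worse?

\citet{LLa}, henceforth LL, proved that with bounded noise this is what happens at every sufficiently low acceptance rate. This is their main theorem (Theorem 1 there). Their proof extends the tail function of the noise beyond its support and tracks a crossing point of two densities by the implicit function theorem. It then excludes a second crossing by a limiting mean-value argument, and checks that the neighbourhood obtained does not shrink as the thresholds move.

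The purpose of this paper is to replace all of these steps with one observation: \emph{squaring a small probability flattens it}.

\subsection{Why two tests are flatter than one: an example}\label{sec:example}

Take the distributions of LL's leading example: values are uniform on $[0,1]$ and errors are uniform on $[-1/4,1/4]$. The probability of passing one test, as a function of the value $v$, is zero up to some point and then rises with slope $2$. The probability of passing two tests with a common threshold is $r(v)^2$, where $r$ is a function of the same shape. Its slope is at most $4r(v)$, which is below $2$ whenever $r(v)<1/2$.

With a common threshold of $1$ we have $r(1)=1/2$, and the two tests accept $1/48$ of the population. At any smaller capacity, therefore, $r<1/2$ throughout, and the one-test curve is the steeper of the two wherever it is positive. Once it is ahead, it stays ahead. Since both procedures accept the same mass, the second test merely trades high values for low ones. The general proof is the same, with a lower and an upper bound on the noise density in place of the number $2$.

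\subsection{Relation to earlier literature}

The model and the conclusions of Theorems \ref{thm:low}--\ref{thm:perfect} are due to LL, and the theorems are numbered as in their paper.\footnote{All references to LL concern the arXiv version of April 2022. \citet{PI} cite a 2025 version, which we have not been able to consult.} We know of no proof of the main theorem other than theirs. Two of our ingredients already appear in it: the aim of establishing a single crossing, and the fact that the squared tail has zero derivative at the end of the support. Our contribution is to turn the latter into a uniform bound, imposed before the capacity is chosen, so that the crossing point never has to be located.

The passage from a single crossing to stochastic dominance is classical; see \citet{KN}. \citet[Lemma S.1]{LS} state it for acceptance probabilities and use it to compare one-stage procedures whose noises differ in scale, extending a result of \citet{LLb}. We include its short proof.

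Ranking distributions by the steepness of their distribution functions is also an old idea. It underlies the dispersive order \citep{Shaked}, the comparison of location experiments in \citet{Lehmann}, and the contraction mappings of \citet{LLb}. Moreover, two tests with a common threshold amount to one test based on the smaller score, and \citet{DOS21,DOS26} study the accuracy of such order statistics. These are comparisons of entire distributions. Here the ranking changes with the capacity, and we compare slopes in one tail only. A different reason for an added stage to hurt, namely correlated errors, is studied by \citet{PI}.

\subsection{Structure of the paper}

Section \ref{sec:model} sets out the model. Section \ref{sec:results} states the results, first for one stage against two and then for many stages. Section \ref{sec:remarks} concludes. Proofs are in the Appendix; that of the main theorem is contained entirely in Appendix \ref{app:main}.

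\section{Preliminaries}\label{sec:model}

The value of an element is a random variable $V$, the \emph{impact variable}. In stage $i$ the element receives the score $V+N_i$. The \emph{noises} $N_i$ are symmetric about zero, and $V,N_1,N_2,\dots$ are independent. Each of these variables $X$ has a density that is strictly positive on a bounded interval $[\underline X,\overline X]$ and zero elsewhere. We write $f_i$ for the density of $N_i$ and $G_i(x)=\Pr(N_i\ge x)$ for its tail. When the noises are copies of one variable $N$, we drop the index.

A \emph{strategy} for the $k$-stage problem $(V,\{N_i\}_{i=1}^k,p)$ is a list of thresholds $(t_1,\dots,t_k)$. An element is accepted if $V+N_i\ge t_i$ for all $i$, so an element of value $v$ has \emph{acceptance probability}
\[
Q(v)=\prod_{i=1}^k G_i(t_i-v).
\]
The strategy must meet the \emph{capacity} $p\in(0,1)$, that is, $\E[Q(V)]=p$. Its \emph{outcome} is the distribution of $V$ among accepted elements, whose distribution function is
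\begin{equation}\label{eq:outcome}
F_Q(x)=\tfrac1p\,\E\big[Q(V)\ind{V\le x}\big].
\end{equation}
Let $p_i$ be the fraction that pass stage $i$ among those that reach it, so that $p=\prod_i p_i$. We allow $k=\infty$.

Call a noise \emph{regular} if its density is continuous on $[\uN,\oN]$. LL do not list regularity among their assumptions, but their comparisons of one and two stages use it: the proofs take $G$ to be continuously differentiable on the closed support, with a nonzero derivative at the endpoints. For the main theorem we need only a weaker condition, which every regular noise satisfies. It requires constants $z_0<\oN$ and $0<m\le M<\infty$ such that
\begin{equation}\label{eq:bounds}
m\le f\le M\quad\text{on }[z_0,\oN].
\end{equation}

\subsection{Stationary strategies and dominance}

The \emph{fixed-threshold strategy} has $t_1=\dots=t_k$, and the \emph{fixed-capacity strategy} has $p_1=\dots=p_k=p^{1/k}$. Both exist, since acceptance rates vary continuously with the thresholds. For $k=1$ they coincide.

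\begin{definition}
A procedure with acceptance probability $A$ \emph{stochastically dominates} a procedure with acceptance probability $B$ if $F_A(x)\le F_B(x)$ for every $x$.
\end{definition}

\section{Main results}\label{sec:results}

\subsection{One stage against two}

We begin with the main theorem.

\begin{theorem}\label{thm:low}
Let $V$ be an impact variable, and let $N$ be a noise that is regular or, more generally, satisfies \eqref{eq:bounds}. There is $p_0>0$ such that, at every capacity $p<p_0$, one-stage screening with noise $N$ stochastically dominates fixed-threshold two-stage screening with two independent copies of $N$, and the two outcomes differ. One may take
\[
p_0=\E\big[G(z+\oV-V)^2\big]
\]
for any $z\in[z_0,\oN)$ with $2MG(z)\le m$.
\end{theorem}

The number $p_0$ is the acceptance rate of the two-stage procedure when the best element passes each test with probability $G(z)$. At smaller capacities the two-stage acceptance probability has slope below $2MG(z)$, while the one-stage acceptance probability has slope at least $m$ wherever it is positive. In the example of Subsection \ref{sec:example}, we have $m=M=2$, and $z=0$ gives $p_0=1/48$.

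One may ask whether positivity of the density, with no further condition, would be enough. It would not, so a condition such as \eqref{eq:bounds}, or the regularity used by LL, has to be part of the theorem.

\begin{proposition}\label{prop:rough}
Let $V$ be uniform on $[0,1]$. There is a noise whose density is bounded and strictly positive on its closed support, and for which the dominance in Theorem \ref{thm:low} fails at arbitrarily small capacities.
\end{proposition}

The comparison of slopes does not depend on the two tests being alike. It suffices that the first test is selective and that the second rejects a non-negligible fraction.

\begin{proposition}\label{prop:unequal}
Fix an impact variable $V$, regular noises $N_1$ and $N_2$, and $\eps\in(0,1)$. There is $q>0$ such that every two-stage strategy with $p_1<q$ and $p_2<1-\eps$ is stochastically dominated by one-stage screening with noise $N_1$ and the same capacity.
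\end{proposition}

This contains Proposition 2 of LL, which concerns strategies with $\eps<p_2<1-\eps$ at small capacities: for these, $p<\eps q$ implies $p_1<q$. Their Proposition 1 is discussed in Subsection \ref{sec:order}.

At high capacities every passing probability is close to $1$. Squaring then nearly doubles the slope, and the ranking is reversed.

\begin{theorem}\label{thm:high}
Let $V$ be an impact variable and $N$ a regular noise. There is $p_0<1$ such that, at every capacity $p>p_0$, fixed-threshold two-stage screening with two independent copies of $N$ stochastically dominates one-stage screening with noise $N$.
\end{theorem}

\subsection{Convergence to perfect screening}

Define $v_p$ by $\Pr(V\ge v_p)=p$. \emph{Perfect screening} is the outcome of a noiseless test, namely the distribution of $V$ given $V\ge v_p$. The next statement combines Theorem 3 and Proposition 3 of LL. It requires neither regularity nor \eqref{eq:bounds}.

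\begin{theorem}\label{thm:perfect}
Fix $V$, $N$ and $p$. As $k\to\infty$, the outcomes of the fixed-threshold and the fixed-capacity strategies converge to perfect screening in total variation, and hence in distribution. When $k=\infty$, every strategy with nondecreasing thresholds attains perfect screening.
\end{theorem}

The proof counts the stages that are able to reject a value slightly below $v_p$. LL use such a count for the fixed-capacity strategy. We observe that it settles all three cases together.

\section{Concluding remarks}\label{sec:remarks}

\subsection{The order of the stages}\label{sec:order}

Proposition 1 of LL asserts one-stage dominance at small capacities for identically distributed noises and all strategies with $\max\{p_1,p_2\}<1-\eps$. Its proof assumes that the first threshold is the higher one. That case follows from our Proposition \ref{prop:unequal}, since $t_1\ge t_2$ gives $p\ge\E[G(t_1-V)^2]\ge p_1^2$.

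The restriction $t_1\ge t_2$ should be read as part of their statement. Exchanging the stages preserves the outcome, but it changes $p_1$ and $p_2$. In the example of Subsection \ref{sec:example}, take $t_1=3/4$ and any $p<1/8$, so that $p_1=1/4$ and $p_2=4p<1/2$. The first stage passes the value $1$ surely and rejects every lower value with positive probability. Hence $t_2$ lies strictly below the one-stage threshold $s=5/4-\sqrt p$, and $G(t_2-1)>G(s-1)$. Values near $1$ are thus accepted more often under two stages, and one stage does not dominate.

\subsection{Summary}

Repeating a test replaces a passing probability $r$ by $r^2$, and so multiplies its slope by $2r$. This factor is close to $0$ at low capacities and close to $2$ at high ones. In both cases the steeper procedure selects better.

\appendix

\section{Appendices}

Throughout, $u$ and $w$ denote points of $[\uV,\oV]$.

\subsection{Proof of Theorem \ref{thm:low}}\label{app:main}

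\begin{lemma}\label{lem:cross}
Let $A$ and $B$ be acceptance probabilities with the same capacity. If $A(u)>B(u)$ implies $A(w)\ge B(w)$ for all $w>u$, then $F_A\le F_B$.
\end{lemma}

\begin{proof}
Put $D=A-B$ and fix $x$. Since $\E[D(V)]=0$,
\[
p\,[F_A(x)-F_B(x)]=\E\big[D(V)\ind{V\le x}\big]=-\E\big[D(V)\ind{V>x}\big].
\]
Either $D(u)\le0$ for all $u\le x$, or $D(w)\ge0$ for all $w>x$. In both cases the displayed quantity is at most $0$.
\end{proof}

\begin{proof}[Proof of the theorem]
A point $z$ as in the statement exists because $G$ is continuous and $G(\oN)=0$. Also $p_0>0$, because $z+\oV-V<\oN$ with positive probability. Fix $p<p_0$, and write the one-stage and two-stage acceptance probabilities as
\[
A(v)=G(s-v),\qquad B(v)=G(t-v)^2.
\]
With a threshold of at most $z+\oV$, either procedure would accept a mass of at least $p_0$. Hence $s-v>z$ and $t-v>z$ for every $v\le\oV$.

Let $u<w$ with $A(u)>0$. Then $[s-w,s-u]\subset[z,\oN]$, and by \eqref{eq:bounds},
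\begin{align*}
B(w)-B(u)&=\big[G(t-w)+G(t-u)\big]\int_{t-w}^{t-u}f\\
&<2G(z)M(w-u)\ \le\ m(w-u)\ \le\ \int_{s-w}^{s-u}f\ =\ A(w)-A(u).
\end{align*}
In particular, $A(u)>B(u)$ implies $A(w)>B(w)$, and Lemma \ref{lem:cross} gives the dominance. The outcomes differ because $A-B$ is strictly increasing on $\{A>0\}$, an interval of positive probability.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}

\begin{proof}
Let $x_n=2^{-n}$, $\delta_1=1/16$ and $\delta_{n+1}=\delta_n^2/4$, so that $\delta_{n+1}\le\delta_n/64$. Define $h$ on $(0,1]$ by setting, for every $n\ge1$,
\[
h=1\ \text{ on }(x_n,x_n+\delta_n],\qquad h=\delta_n\ \text{ on }(x_n+\delta_n,x_{n-1}],
\]
and put $h(0)=1$ and $g(x)=\int_0^xh$. The integral of $h$ over $(x_n,x_{n-1}]$ is at most $\frac32\delta_n$. Summing, we obtain
\begin{equation}\label{eq:g}
\delta_n\le g(x_n+\delta_n)\le g(x_{n-1})<2\delta_n,
\qquad\text{and so}\qquad g(x_n)<\delta_n^2/2.
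\end{equation}
Let $N$ have density $h(2-|y|)$ for $1\le|y|\le2$, and spread the remaining mass $1-2g(1)>3/4$ uniformly on $(-1,1)$. This density is symmetric and takes values in $(0,1]$ on $[-2,2]$. For $a\in[0,1]$ and threshold $3-a$, one test accepts the mass $\int_0^ag$, and two tests accept the mass $\int_0^ag^2$.

Give the two-stage procedure the threshold $3-(x_n+\delta_n)$. By \eqref{eq:g}, its acceptance probability $B$ satisfies $B(1)\ge\delta_n^2$, and its capacity satisfies
\[
0<p\le x_n\,g(x_n)^2+\delta_n(2\delta_n)^2\le5\delta_n^3.
\]
Since $g\ge\delta_{n+1}$ on $[\frac34x_n,x_n]$, one test with threshold $3-x_n$ accepts at least $x_n\delta_n^2/16$. This exceeds $p$ for all large $n$. The one-stage threshold at capacity $p$ is then above $3-x_n$, so its acceptance probability $A$ satisfies $A(1)\le g(x_n)<B(1)$. By continuity $A<B$ near $1$, and therefore $F_A(x)>F_B(x)$ for $x$ slightly below $1$. Finally, $p\to0$ as $n\to\infty$.
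\end{proof}

\subsection{Proof of Proposition \ref{prop:unequal}}

\begin{proof}
Let $L=\max f_2$. For small $\eta>0$, let $m$ and $M$ be the minimum and maximum of $f_1$ on $[\oN_1-\eta,\oN_1]$. Since $M/m\to1$ as $\eta\to0$, we can fix $\eta$ so that $M(1-\eps+2L\eta)<m$. Put $q=\Pr(V+N_1\ge\oV+\oN_1-\eta)>0$.

Take a strategy as in the statement. Write $R_i(v)=G_i(t_i-v)$ and $B=R_1R_2$, and let $A(v)=G_1(s-v)$ be the one-stage acceptance probability. From $p<p_1<q$ we get $s>t_1>\oV+\oN_1-\eta$. So the values that survive the first stage lie in $J=[t_1-\oN_1,\oV]$, an interval of length less than $\eta$ on which $R_1\le M\eta$. As $p_2$ is a weighted average of the $L$-Lipschitz function $R_2$ over $J$, we also have $R_2\le1-\eps+L\eta$ on $J$.

If $u<w$ and $A(u)>0$, then $u,w\in J$ and
\begin{align*}
B(w)-B(u)&=[R_1(w)-R_1(u)]\,R_2(w)+R_1(u)\,[R_2(w)-R_2(u)]\\
&\le M(1-\eps+2L\eta)(w-u)<m(w-u)\le A(w)-A(u).
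\end{align*}
Lemma \ref{lem:cross} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

\begin{proof}
For $z\in(\uN,\oN)$, let $m$ and $M$ be the minimum and maximum of $f$ on $[\uN,z]$. Both $M/m$ and $G(z)$ tend to $1$ as $z\downarrow\uN$, so we can fix $z$ with $2mG(z)>M$. Put $p_0=\E[G(z+\uV-V)]<1$. Fix $p>p_0$ and define $A,B,s,t$ as in Appendix \ref{app:main}. With a threshold of at least $z+\uV$, either procedure would accept at most $p_0$. Hence $s-v<z$ and $t-v<z$ for every $v\ge\uV$.

Let $u<w$ with $B(u)>A(u)$. If $B(w)=1$, then $B(w)\ge A(w)$. Otherwise $[t-w,t-u]\subset[\uN,z]$, and factoring the difference of squares as before gives
\[
B(w)-B(u)\ge2G(z)m(w-u)>M(w-u)\ge A(w)-A(u).
\]
So $B(w)\ge A(w)$ in this case too. Apply Lemma \ref{lem:cross} with $A$ and $B$ exchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perfect}}

\begin{proof}
Fix $u<w<v_p$, and call stage $i$ \emph{strict} if $t_i>w+\uN$. If a strategy has $n$ strict stages, its acceptance probability satisfies
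\[
Q(u)\le\rho^{\,n},\qquad\text{where }\rho=G(\uN+w-u)<1.
\]
Only strict stages can reject values above $w$. To meet the capacity, they must therefore reject a total mass of at least $\gamma=\Pr(V\ge w)-p>0$. In particular, some stage is strict.

Under the fixed-threshold strategy, it follows that $n=k$. Under the fixed-capacity strategy, each stage rejects a mass of at most $1-p^{1/k}$, so $n\ge\gamma/(1-p^{1/k})\to\infty$. Under an infinite nondecreasing strategy, every stage after a strict one is strict, so $n=\infty$. Thus, for every $u<v_p$, we have $Q(u)\to0$ in the first two cases and $Q(u)=0$ in the third.

Since $0\le Q\le1$ and $\E[Q(V)]=p=\Pr(V\ge v_p)$,
\[
\E\big|Q(V)-\ind{V\ge v_p}\big|=2\,\E\big[Q(V)\ind{V<v_p}\big].
\]
The right side tends to $0$ by bounded convergence in the first two cases, and equals $0$ in the third. By \eqref{eq:outcome}, the left side is $2p$ times the total variation distance between the outcome and perfect screening.
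\end{proof}

\end{document}
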